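\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\tc}{tc}
\DeclareMathOperator{\tp}{tp}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title[The hitting time for three monochromatic trees]{The hitting time for covering and partitioning $3$-edge-coloured random graphs with three monochromatic trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C80 (primary); 05C70 (secondary)}
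\keywords{Monochromatic trees, random graph process, hitting time}

\begin{abstract}
We find the exact moment at which three monochromatic trees begin to suffice for covering a $3$-edge-coloured random graph. With high probability, this happens in the random graph process precisely when every four vertices have a common neighbour, and from that moment on the trees can be chosen vertex-disjoint. In particular, both the covering and the partitioning property have the sharp threshold $(4\ln n/n)^{1/4}$. This strengthens results of Kohayakawa, Mendon\c ca, Mota and Sch\"ulke and of Brada\v c and Buci\'c.
\end{abstract}

\maketitle

\section{Introduction}

For a graph $G$, the \emph{tree cover number} $\tc_r(G)$ is the least $k$ for which every $r$-edge-colouring of $G$ admits at most $k$ monochromatic trees that together contain all vertices. If the trees must also be vertex-disjoint, we obtain the \emph{tree partition number} $\tp_r(G)$. A single vertex counts as a tree. Clearly $\tc_r(G)\le\tp_r(G)$, and neither parameter increases when edges are added to $G$.

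For complete graphs, Erd\H os, Gy\'arf\'as and Pyber~\cite{EGP} obtained $\tp_3(K_n)\le2$, and Haxell and Kohayakawa~\cite{HK} obtained $\tp_r(K_n)\le r$ when $n$ is large. For arbitrary graphs, bounds in terms of the independence number are the subject of Ryser's conjecture. K\H onig's theorem gives $\tc_2(G)\le\alpha(G)$, and a theorem of Aharoni~\cite{Ah} gives $\tc_3(G)\le2\alpha(G)$.

Random graphs were first considered by Bal and DeBiasio~\cite{BD}. They conjectured that $\tp_r(G(n,p))\le r$ with high probability (w.h.p.) once $p\ge(1+\varepsilon)(r\ln n/n)^{1/r}$. For two colours, Kohayakawa, Mota and Schacht~\cite{KMS} confirmed the order of magnitude. Their paper also contains a colouring, found by Ebsen, Mota and Schnitzer, which shows that for $r\ge3$ one needs $p=\Omega((\ln n/n)^{1/(r+1)})$ even for a cover. Buci\'c, Kor\'andi and Sudakov~\cite{BKS} showed that much larger densities are needed when $r$ is large, and that $p\gg(\ln n/n)^{1/2^r}$ is enough for a cover by $r$ trees.

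For three colours, Kohayakawa, Mendon\c ca, Mota and Sch\"ulke~\cite{KMMS} improved the exponent $1/8$ to $1/6$. Brada\v c and Buci\'c~\cite{BB} then proved that w.h.p.\ $\tc_3(G(n,p))\le3$ if $p\ge C(\ln n/n)^{1/4}$ for a large constant $C$, which locates the threshold up to a constant factor. The trees found in~\cite{BB,BKS,KMMS} may overlap.

We locate the transition to a single edge and show that disjointness costs nothing. Let $(G_t)_{0\le t\le\binom n2}$ be the \emph{random graph process}, in which the edges of $K_n$ are added one at a time in a uniformly random order.

\begin{theorem}\label{thm:main}
With high probability, the following statements are equivalent for all $t$ simultaneously.
\begin{enumerate}[label=\upshape(\alph*)]
\item Every four vertices of $G_t$ have a common neighbour.
\item $\tc_3(G_t)\le3$.
\item $\tp_3(G_t)\le3$.
\end{enumerate}
\end{theorem}

This gives the limiting probability of both properties for every $p$.

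\begin{corollary}\label{cor:main}
Let $p=p(n)$ and write $np^4=4\ln n+c_n$. Each of the events $\tc_3(G(n,p))\le3$ and $\tp_3(G(n,p))\le3$ has probability
\[
\exp\bigl(-e^{-c_n}/24\bigr)+o(1).
\]
Moreover, if $c_n=o(\ln n)$, then w.h.p.\ $\tc_3(G(n,p))=\tp_3(G(n,p))\in\{3,4\}$.
\end{corollary}

The number of trees cannot be lowered while the graph has three independent vertices $x_1,x_2,x_3$: if all edges at $x_i$ get colour $i$, no monochromatic tree contains two of them (see~\cite{BD,KMMS}). The necessity of (a) in Theorem~\ref{thm:main} comes from the colouring of Ebsen, Mota and Schnitzer. Our contribution is that (a) implies (c).

Section~\ref{sec:prelim} collects the tools and the properties of random graphs that we need. We describe the strategy in Section~\ref{sec:sketch} and carry it out in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

A \emph{triple} or \emph{quadruple} is a set of three or four vertices, and $N(T)$ is the set of common neighbours of a set $T$. The colours are $1,2,3$. An \emph{$i$-neighbour} of $v$ is a vertex joined to $v$ by an edge of colour $i$, and $\Gamma_i(S)$ is the set of vertices with an $i$-neighbour in $S$. A non-empty set is \emph{connected in colour $i$} if it is the vertex set of a tree of colour $i$.

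We use Chernoff's inequality in the following form (see~\cite[Section~2.1]{JLR}). If $\xi$ is a sum of independent random variables with values in $[0,1]$ and has mean $\mu$, then
\begin{equation}\label{eq:chernoff}
\PP(\xi\ge t)\le(e\mu/t)^t\quad(t>0),\qquad
\PP(\xi\le t)\le e^{-\mu}(e\mu/t)^t\quad(0<t\le\mu).
\end{equation}
We also need the partition version of K\H onig's theorem.

\begin{theorem}[Fujita, Furuya, Gy\'arf\'as and T\'oth~\cite{FFGT}]\label{thm:ffgt}
Every graph $G$ satisfies $\tp_2(G)\le\alpha(G)$.
\end{theorem}

The next lemma is the construction of Ebsen, Mota and Schnitzer (see~\cite{KMS}), which we present in the manner of~\cite{BB}.

\begin{lemma}\label{lem:ems}
If $G$ has an independent quadruple without a common neighbour, then $\tc_3(G)\ge4$.
\end{lemma}

\begin{proof}
Give the vertices $x_0,x_1,x_2,x_3$ of the quadruple the vectors $111$, $022$, $203$, $330$, respectively. Every other vertex chooses some $x_j$ to which it is not adjacent, and gets $000$, $100$, $010$ or $001$ according as $j=0,1,2$ or $3$. The vectors of adjacent vertices agree in some coordinate $i$, and we give the edge such a colour $i$. The $i$th coordinate is then constant on every tree of colour $i$, so no monochromatic tree contains two of the $x_j$.
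\end{proof}

The following fact is a standard application of the method of moments.

\begin{lemma}\label{lem:poisson}
If $np^4=4\ln n+c_n$, then every quadruple of $G(n,p)$ has a common neighbour with probability $\exp(-e^{-c_n}/24)+o(1)$.
\end{lemma}

\begin{proof}
By monotonicity it suffices to treat constant $c_n=c$. Fix $r$ distinct quadruples whose union has $s$ vertices. The probability that none of them has a common neighbour outside the union is
\[
\bigl(1-rp^4+O(p^5)\bigr)^{n-s}=(1+o(1))(e^{-c}n^{-4})^r.
\]
Independently, the union spans no edge with probability $1-o(1)$. Choices with $s<4r$ therefore contribute $O(1/n)$ to the $r$th factorial moment of the number of quadruples without a common neighbour, and this moment tends to $(e^{-c}/24)^r$. Hence that number is asymptotically Poisson with mean $e^{-c}/24$.
\end{proof}

Throughout the paper we put
\[
p_0=(4\ln n/n)^{1/4}\qquad\text{and}\qquad m=np_0^3,
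\]
so that $m=n^{1/4+o(1)}$ and $p_0m=4\ln n$. A quadruple is \emph{poor} if it has fewer than $(\ln n)/100$ common neighbours.

\begin{definition}\label{def:typical}
A graph on $n$ vertices is \emph{typical} if it has the following properties.
\begin{enumerate}[label=\upshape(P\arabic*)]
\item\label{P1} Every triple $T$ satisfies $m/2\le|N(T)|\le3m/2$, and every quadruple $Q$ satisfies $|N(Q)|\le30\ln n$.
\item\label{P2} Every set $U$ with $1\le|U|\le m/25$ spans at most $4|U|\ln n/\ln(m/|U|)$ edges.
\item\label{P3} For all triples $T,T'$ and all disjoint $X,Y\subseteq N(T)\cup N(T')$,
\[
\tfrac13p_0|X||Y|-30m\le e(X,Y)\le8p_0|X||Y|+30m.
\]
\item\label{P4} For every triple $T$ there is a set $I_T\supseteq T$ of at most $30$ vertices such that
\[
\sum_{v\notin I_T\cup N(T)}(2/3)^{|N(T\cup\{v\})|}\le n^{-1/20}.
\]
\item\label{P5} There are at most $n^{1/10}$ poor quadruples, and they are pairwise disjoint.
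\end{enumerate}
\end{definition}

By~\ref{P2}, a set $U$ of size $o(m)$ spans $o(|U|\ln n)$ edges. By~\ref{P4},
\begin{equation}\label{eq:degree}
|N(T\cup\{v\})|\ge(\ln n)/10\qquad\text{for all }v\notin I_T\cup N(T).
\end{equation}

Give the edges of $K_n$ independent uniform weights in $[0,1]$, and let $G(n,p)$ consist of those of weight at most $p$. Ordering the edges by weight couples all these graphs with the process $(G_t)$.

\begin{lemma}\label{lem:typical}
Let $p_-\le p_+$ both be $(1+o(1))p_0$. Then w.h.p.\ every graph $G$ with $G(n,p_-)\subseteq G\subseteq G(n,p_+)$ is typical.
\end{lemma}

\begin{proof}
Write $G_\pm=G(n,p_\pm)$. By Chernoff's inequality and the union bound, w.h.p.\ all triples have $(1+o(1))m$ common neighbours in both graphs, and all quadruples have at most $30\ln n$. This gives~\ref{P1}.

For~\ref{P2}, let $|U|=u$, $x=m/u\ge25$ and $t=4u\ln n/\ln x$. By~\eqref{eq:chernoff}, the probability that $U$ spans at least $t$ edges of $G_+$ is at most
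\[
\Bigl(\frac{eu^2p_+}{2t}\Bigr)^t\le\Bigl(\frac{3\ln x}{2x}\Bigr)^t\le x^{-t/2}=n^{-2u}.
\]
The sum over all $U$ is $o(1)$.

For~\ref{P3}, expose the weights of the edges meeting $T\cup T'$. We may assume that $N(T)\cup N(T')$, taken in $G_+$, has at most $3m$ vertices. This leaves at most $3^{3m}$ pairs $X,Y$ that avoid $T\cup T'$. For each of them, $e_{G_+}(X,Y)\ge8p_0|X||Y|+4m$ has probability at most $e^{-4m}$. If $p_0|X||Y|\ge40m$, then $e_{G_-}(X,Y)\le p_0|X||Y|/3$ also has probability at most $e^{-4m}$, and otherwise the required lower bound is trivial. Now take a union bound, and note that the vertices of $T\cup T'$ account for at most $18m$ further edges.

It suffices to check~\ref{P4} in $G_-$, since adding edges only decreases the sum. Expose the edges meeting $T$, and assume that $|N(T)|=(1+o(1))m$. The variables $\xi_v=(2/3)^{|N(T\cup\{v\})|}$ with $v\notin T\cup N(T)$ are independent, with mean $(1-p_-/3)^{|N(T)|}=n^{-4/3+o(1)}$. Let $I_T$ consist of $T$ and the vertices with $\xi_v>n^{-1/10}$. Each $v$ satisfies this inequality with probability at most $n^{-6/5}$, so the probability that twenty vertices do is at most $n^{-4}$. The variables $n^{1/10}\xi_v\mathbf 1[\xi_v\le n^{-1/10}]$ lie in $[0,1]$, and their sum has mean at most $1$. By~\eqref{eq:chernoff} this sum exceeds $n^{1/20}$ with probability $o(n^{-3})$. A union bound over $T$ gives~\ref{P4}.

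It also suffices to check~\ref{P5} in $G_-$. As $\ln(400e)<7$, a quadruple is poor with probability at most $n^{-3.93+o(1)}$ by~\eqref{eq:chernoff}, and Markov's inequality gives the first assertion. For distinct quadruples $Q,Q'$, the size of $(N(Q)\cup N(Q'))\sm(Q\cup Q')$ is binomial with mean $(8+o(1))\ln n$. So both are poor with probability at most $n^{-7.86+o(1)}$, whereas only $O(n^7)$ pairs of quadruples intersect.
\end{proof}

\section{A sketch of the proof}\label{sec:sketch}

At the hitting time every triple has about $m$ common neighbours, but a quadruple may have only one. We therefore work with triples for as long as possible.

First we ignore \emph{thin} sets, which occupy a vanishing proportion of every $N(T)$. The graph then behaves like a complete graph, and we obtain an approximate form of the classical description of the components of a $3$-edge-coloured complete graph (see~\cite{EGP,DKMS}). Either one component contains everything, or there are three components and every vertex lies in two of them, or there are six components arranged like the lines of the affine plane of order two. Our substitutes for components are called \emph{cores}. Each consists of a tree inside a sparse random set, together with leaves. The first configuration is handled by Theorem~\ref{thm:ffgt}.

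In the other two configurations, most vertices are leaves of several cores, and we can choose which tree they join. We make this choice at random, as Kohayakawa, Mota and Schacht~\cite{KMS} do with their joker vertices. We find four triples $T_j$ such that all but $o(m)$ vertices either are in suitable cores already or can use almost all their edges to some $N(T_j)$. There are about $4\ln n$ such edges, and on average they all fail with probability $n^{-4/3+o(1)}$.

The remaining $o(m)$ vertices are treated with Hall's theorem. By~\ref{P2}, each of them can be given a private neighbour through which it joins a tree, provided that it has $\Omega(\ln n)$ candidates. If every attempt to finish in this way fails, we obtain four sets of obstructing vertices whose transversals have most of their common neighbours inside these same sets. This contradicts~\ref{P2}, unless the obstruction is a single poor quadruple. The step is related to the growth arguments of~\cite{BKS,BB}. Finally, one common neighbour of that quadruple, set aside at the start, completes the partition.

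\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The theorem reduces to a deterministic statement.

\begin{lemma}\label{lem:main}
Let $G$ be a typical graph on $n$ vertices, where $n$ is sufficiently large. Then $\tp_3(G)\le4$. If every quadruple has a common neighbour, then $\tp_3(G)\le3$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
Let $np_\pm^4=4\ln n\pm\ln\ln n$ and $G_\pm=G(n,p_\pm)$. By Lemma~\ref{lem:poisson}, w.h.p.\ (a) fails in $G_-$ and holds in $G_+$. The expected number of quadruples that have no common neighbour in $G_-$ and span an edge of $G_+$ is $O(p_+\ln n)$, so w.h.p.\ there are none. Consider any $G_t$ between $G_-$ and $G_+$. If (a) fails, then Lemma~\ref{lem:ems} shows that (b) and (c) fail. If (a) holds, then Lemmas~\ref{lem:typical} and~\ref{lem:main} give (c), and hence (b). By monotonicity, all three statements fail before $G_-$ and hold after $G_+$. This proves the theorem.

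The first part of the corollary now follows from Lemma~\ref{lem:poisson}. If $c_n=o(\ln n)$, then w.h.p.\ $G(n,p)$ is typical and has an independent triple, so $3\le\tc_3\le\tp_3\le4$. The two parameters are then equal by the theorem.
\end{proof}

Suppose that Lemma~\ref{lem:main} fails for infinitely many $n$. For each of them fix a typical graph $G$ with vertex set $V$ and a colouring $\varphi$ that witnesses the failure. Call a partition of $V$ \emph{good} if it has at most three parts, each connected in some colour. Thus \emph{there is no good partition}. We shall reach a contradiction by showing that four parts suffice and that some quadruple has no common neighbour.

All sets below depend on $n$. Asymptotic notation refers to our sequence of counterexamples and is uniform over triples and quadruples. We pass to a subsequence a bounded number of times, without comment, so that each case distinction has the same outcome for all $n$. Put
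\[
k=\lceil10^{-4}\ln n\rceil\qquad\text{and}\qquad L=\lceil\ln^2n\rceil.
\]

A set $X\subseteq V$ is \emph{thin} if $\max_T|X\cap N(T)|=o(m)$, where $T$ ranges over triples, and \emph{thick} if this maximum is $\Omega(m)$. Along a subsequence, any given set is thin or thick. A union of boundedly many thin sets is thin. We say that $Y$ \emph{almost contains} $X$ if $X\sm Y$ is thin.

For every poor quadruple that has a common neighbour, choose one, and let $W$ be the set of chosen vertices. By~\ref{P5}, $W$ is thin.

\subsection{Sparse sets and distinct representatives}

For a colour $i$ and a triple $T$, let $M_i(T)$ be the set of vertices with at least $2k$ $i$-neighbours in $N(T)$. Let $\cB$ consist of the common neighbourhoods of all triples and quadruples, and of all intersections of two or three sets of the form $M_i(T)$. Then $|\cB|=O(n^9)$. A set $Z$ is \emph{sparse} if
\[
|Z\cap B|=o(|B|+\ln n)\qquad\text{uniformly over }B\in\cB.
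\]
Subsets and bounded unions of sparse sets are sparse. By~\ref{P1}, a sparse set is thin and contains only $o(\ln n)$ common neighbours of any quadruple.

\begin{lemma}\label{lem:sparse}
Let $0<q=o(1)$, and let $R$ be a random set such that, for each $B\in\cB$, the size $|R\cap B|$ is a sum of independent indicators with mean at most $q|B|$. Then $R$ is sparse outside an event of probability at most $1/n$.
\end{lemma}

\begin{proof}
Let $\eta=(\ln(1/q))^{-1/2}=o(1)$. By~\eqref{eq:chernoff}, the probability that $|R\cap B|\ge\eta(|B|+\ln n)$ is at most $(eq/\eta)^{\eta\ln n}=n^{-\omega(1)}$. Take a union bound over $\cB$.
\end{proof}

A \emph{demand} consists of a vertex, its \emph{centre}, and a set of at least $k/2$ of its neighbours, the \emph{options}.

\begin{lemma}\label{lem:hall}
Consider $o(m)$ demands such that every vertex is the centre of at most four of them. Then one can choose an option from each demand so that the chosen vertices are distinct and form a sparse set.
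\end{lemma}

\begin{proof}
Fix an integer $s$. Suppose that some $h\ge1$ demands have fewer than $sh$ options altogether. Their centres and options form a set of at most $(s+1)h=o(m)$ vertices. This set spans at least $kh/16$ edges, as an edge arises from at most eight demands. For large $n$ this contradicts~\ref{P2}. By Hall's theorem, the demands can therefore be given pairwise disjoint sets of $s$ options each. Since this holds for every fixed $s$, it holds for some $s=s(n)\to\infty$. Choose one vertex from each of these sets, uniformly and independently, and apply Lemma~\ref{lem:sparse} with $q=1/s$.
\end{proof}

\subsection{Three types of colourings}

A pair $(X,Y)$ of disjoint sets is \emph{$i$-null} if, for all triples $T,T'$, there are $o(m\ln n)$ edges of colour $i$ between $X\cap N(T)$ and $Y\cap N(T')$. By the upper bound in~\ref{P3}, this notion is unaffected by changing $X$ and $Y$ in thin sets. By the lower bound,
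\begin{equation}\label{eq:null}
\text{a pair of disjoint thick sets is not null in all three colours.}
\end{equation}

\begin{definition}
A \emph{core} of colour $i$ with \emph{skeleton} $S$ is a set $C=S\cup\Gamma_i(S)$ such that $S$ is connected in colour $i$, sparse and disjoint from $W$, and $(C,V\sm C)$ is $i$-null.
\end{definition}

\begin{lemma}\label{lem:core}
Let $Z$ be thin, and let $X,Y$ be disjoint sets such that $(X,Y)$ is not $i$-null. Then there is a core $C$ of colour $i$, with skeleton disjoint from $Z$, such that $C\cap X$ and $C\cap Y$ are thick.
\end{lemma}

\begin{proof}
Let $V'=V\sm(Z\cup W)$. For some triples $T,T'$ there are $\Omega(m\ln n)$ edges of colour $i$ between $X\cap N(T)\cap V'$ and $Y\cap N(T')\cap V'$. Repeatedly deleting vertices of small degree, we obtain subsets $X',Y'$ of these two sets and a bipartite graph $H$ of colour $i$ between them, with $\Omega(m\ln n)$ edges and minimum degree $\Omega(\ln n)$.

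Put $q=(\ln n)^{-1/10}$ and $t=\lceil m/\sqrt{\ln n}\rceil$, and let $R$ contain each vertex of $V'$ independently with probability $q$. For $u\in V'$, let $S_u$ be the component of $u$ in colour $i$ within $R\cup\{u\}$, and let $C_u=S_u\cup\Gamma_i(S_u)$. For fixed $u\in V'$ and $J\subseteq V$, the event
\begin{equation}\label{eq:explore}
J\cap C_u=\varnothing\quad\text{and}\quad|C_u\cap V'\cap\Gamma_i(J)|\ge t
\end{equation}
has probability at most $(1-q)^t$. To see this, grow $S_u$ from $u$ by testing, one at a time, whether the $i$-neighbours in $V'$ of the current set belong to $R$. The tested vertices are those of $(C_u\cap V')\sm\{u\}$. If~\eqref{eq:explore} holds, then $u\notin\Gamma_i(J)$ and the first $t$ tests in $\Gamma_i(J)$ all fail.

There are $\exp(O(m(\ln n)^{-4/5}\ln\ln n))$ pairs $(u,J)$ in which $J$ lies in the common neighbourhood of a triple and $|J|\le3m(\ln n)^{-4/5}$. As $qt\ge m(\ln n)^{-3/5}$, with probability at least $1-1/n$ none of them satisfies~\eqref{eq:explore}. Also, $e(H[R])$ is at most $e(H)$ and has mean $q^2e(H)$, so it is at least $q^2e(H)/2$ with probability at least $q^2/2$. By Lemma~\ref{lem:sparse}, we can fix a sparse $R$ with both properties.

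We claim that every pair $(C_u,V\sm C_u)$ is $i$-null. Given triples $T_1,T_2$, let $P$ be the set of vertices in $C_u\cap V'\cap N(T_1)$ with at least $(\ln n)^{9/10}$ $i$-neighbours in $N(T_2)\sm C_u$. Let $J$ contain each vertex of $N(T_2)\sm C_u$ independently with probability $(\ln n)^{-4/5}$. Each vertex of $P$ lies in $\Gamma_i(J)$ with probability $1-o(1)$. By Markov's inequality, some outcome satisfies $|J|\le3m(\ln n)^{-4/5}$ and $|P\cap\Gamma_i(J)|\ge|P|/2$. Since~\eqref{eq:explore} fails, $|P|<2t=o(m)$. By~\ref{P3}, the vertices of $C_u\cap N(T_1)$ that lie in $P\cup Z\cup W$ send $o(m\ln n)$ edges to $N(T_2)\sm C_u$. The others send $O(m(\ln n)^{9/10})$ edges of colour $i$ there, which proves the claim.

Next, $H[R]$ has a component with at least $t$ vertices. Otherwise its components could be collected into $O(m/t)$ groups of at most $2t$ vertices. By~\ref{P3}, each group spans $O(p_0t^2+m)=O(m)$ edges of $H$. This would give $e(H[R])=O(m\sqrt{\ln n})$, whereas $q^2e(H)/2=\Omega(m(\ln n)^{4/5})$.

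Let $u$ lie in such a component. Then $S_u\subseteq R$, so $C=C_u$ is a core with skeleton $S_u$. By symmetry we may assume that $S_u$ contains a set of $\lceil t/2\rceil$ vertices of $X'$. This set sends $\Omega(t\ln n)$ edges to $C\cap Y'$, and $t\ln n\gg m$, so~\ref{P3} gives $|C\cap Y'|=\Omega(m)$. In turn, $C\cap Y'$ sends $\Omega(m\ln n)$ edges of $H$ to $X'$. By the claim, all but $o(m\ln n)$ of them end in $C$, so~\ref{P3} gives $|C\cap X'|=\Omega(m)$.
\end{proof}

\begin{lemma}\label{lem:third}
Let $X,Y$ be disjoint thick sets such that $(X,Y)$ is null in both colours other than $i$. Every core of colour $i$ that meets $X\cup Y$ in a thick set almost contains $X\cup Y$. Such a core exists, with skeleton avoiding any given thin set.
\end{lemma}

\begin{proof}
Let $C$ be a core of colour $i$ with, say, $C\cap X$ thick. The pair $(C\cap X,Y\sm C)$ is null in all three colours, so $Y\sm C$ is thin by~\eqref{eq:null}. Then $C\cap Y$ is thick, and in the same way $X\sm C$ is thin. Existence follows from~\eqref{eq:null} and Lemma~\ref{lem:core}.
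\end{proof}

\begin{lemma}\label{lem:types}
The colouring has one of the following types.
\begin{enumerate}[label=\upshape(\Alph*)]
\item Some thin set $S$ is connected in a colour $i$, and $S\cup\Gamma_i(S)$ almost contains $V$.
\item There are cores $C_1,C_2,C_3$ with disjoint skeletons, $C_i$ of colour $i$, such that every vertex outside a thin set lies in at least two of them.
\item There are six cores $C_{(i,a)}$ with disjoint skeletons, where $i\in[3]$ is the colour and $a\in\{0,1\}$, such that every vertex outside a thin set lies in some $C_{(1,a_1)}\cap C_{(2,a_2)}\cap C_{(3,a_3)}$ with $a_1+a_2+a_3$ even.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct boundedly many cores, choosing each skeleton to avoid the earlier ones. We may assume that each of these cores has a thick complement, as otherwise (A) holds.

First we find cores $C_1,C_2$ of distinct colours such that $C_1\cap C_2$, $C_1\sm C_2$ and $C_2\sm C_1$ are thick. Applying~\eqref{eq:null} and Lemma~\ref{lem:core} to two halves of some $N(T)$ gives a core $C$. Applying them to $(C,V\sm C)$ gives a core $C'$ of another colour with $C\cap C'$ and $C'\sm C$ thick. If $C\sm C'$ is thick, we take $C,C'$. Otherwise $V\sm(C\cup C')$ is thick, and Lemma~\ref{lem:third} gives a core $C''$ of the third colour that almost contains both this set and $C\cap C'$. Then $C''$ almost contains $V\sm C'$. Since $C'$ and $C''$ have thick complements, we can take $C',C''$.

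Rename the colours so that $C_i$ has colour $i$, and put
\[
V_{11}=C_1\cap C_2,\quad V_{10}=C_1\sm C_2,\quad V_{01}=C_2\sm C_1,\quad V_{00}=V\sm(C_1\cup C_2).
\]
The pairs $(V_{10},V_{01})$ and $(V_{00},V_{11})$ are null in colours $1$ and $2$. By Lemma~\ref{lem:third}, some core $C_3$ of colour $3$ almost contains $V_{10}\cup V_{01}$. If $V_{00}$ is thin, then (B) holds.

Suppose that $V_{00}$ is thick. As $V\sm C_3$ is thick, Lemma~\ref{lem:third} shows that $C_3\cap(V_{00}\cup V_{11})$ is thin. Hence $(V_{00},V_{01})$ is null in colours $2$ and $3$, and $(V_{00},V_{10})$ is null in colours $1$ and $3$. The same lemma gives cores $C_{(1,0)}$, $C_{(2,0)}$, $C_{(3,0)}$ that almost contain $V_{00}\cup V_{01}$, $V_{00}\cup V_{10}$, $V_{00}\cup V_{11}$, respectively. With $C_{(i,1)}=C_i$ we obtain (C).
\end{proof}

\subsection{Colourings of type (A)}

\begin{lemma}\label{lem:typeA}
A colouring of type {\upshape(A)} has a good partition.
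\end{lemma}

\begin{proof}
Say $i=1$, and let $A=\Gamma_1(S)\sm S$, so that $V\sm A$ is thin. Let $E$ be the set of vertices outside $S\cup A$ with fewer than $L$ $1$-neighbours in $A$. Define an auxiliary graph on $E$ by joining two vertices if they have at least $L$ common $j$-neighbours in $A$ for some $j\in\{2,3\}$, and colour the edge with one such $j$.

Any three vertices of $E$ have at least $m/3$ common neighbours in $A$. All but at most $3L$ of these send only colours $2$ and $3$ to the three vertices, and so send the same colour to two of them. Hence the auxiliary graph has no independent triple. By Theorem~\ref{thm:ffgt}, it can be partitioned into at most two monochromatic trees.

Give each vertex of $A$ one of the three colours, uniformly and independently. With probability at least $1-n^2(2/3)^L>0$, the ends of every auxiliary edge of colour $j$ have a common $j$-neighbour of colour $j$ in $A$, and every vertex outside $S\cup A\cup E$ has a $1$-neighbour of colour $1$ in $A$. For each edge of each auxiliary tree, add such a common neighbour to the vertex set of that tree. This gives at most two sets, each connected in colour $2$ or $3$ in $G$. If they meet, they have the same colour and we unite them. The remaining vertices include $S$ and all vertices of colour $1$ in $A$, so they are connected in colour $1$.
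\end{proof}

\subsection{Reaching all but \texorpdfstring{$o(m)$}{o(m)} vertices}

From now on the type is (B) or (C). We call the indices of the three or six cores \emph{labels}. For a label $\ell$, let $c(\ell)$ be the colour and $S_\ell$ the skeleton of $C_\ell$. The set $Z=\bigcup_\ell S_\ell$ is sparse and disjoint from $W$.

In type (B), let $\cF=\{f_1,f_2,f_3\}$, where $f_i=[3]\sm\{i\}$. In type (C), let $\cF=\{f_0,f_1,f_2,f_3\}$ consist of the sets $\{(1,a_1),(2,a_2),(3,a_3)\}$ with $a_1+a_2+a_3$ even. In both types any two members of $\cF$ intersect. Put
\[
F=\bigcup_{f\in\cF}\bigcap_{\ell\in f}C_\ell\qquad\text{and}\qquad F_j=\Bigl(\bigcap_{\ell\in f_j}C_\ell\Bigr)\sm Z.
\]
The union of the $F_j$ almost contains $V$, and a vertex of $F_j$ has a $c(\ell)$-neighbour in $S_\ell$ for every $\ell\in f_j$.

A vertex $v$ is \emph{$i$-tied} to a set $S$ if $v\in S\cup\Gamma_i(S)$, or if there are $L$ paths of colour $i$ and length at most four from $v$ to $S$ whose interiors are pairwise disjoint and avoid $Z$.

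\begin{lemma}\label{lem:tied}
Let $U_1,U_2,U_3$ be disjoint sets, with $U_i$ connected in colour $i$, whose union has at most one vertex outside $Z$. Then some vertex is not $i$-tied to $U_i$ for any $i$.
\end{lemma}

\begin{proof}
Suppose otherwise. Give the vertices of $U_i$ colour $i$, and colour all other vertices uniformly and independently. Let $U_i'$ be the component in colour $i$ that contains $U_i$ within the set of vertices of colour $i$. If $v$ is $i$-tied to $U_i$ by $L$ paths, then at least $L-1$ of them have randomly coloured interiors. So, with probability at least $1-(26/27)^{L-1}$, one of these interiors is entirely of colour $i$. Hence in some outcome every vertex lies in some $U_i'\cup\Gamma_i(U_i')$. Attaching the vertices outside $U_1'\cup U_2'\cup U_3'$ as leaves gives a good partition, a contradiction.
\end{proof}

\begin{lemma}\label{lem:bulk}
There are triples $T_0,\dots,T_3$, a set $A\subseteq(F\sm Z)\cap\bigcup_jN(T_j)$ and a set $E\subseteq V\sm F$ of size $o(m)$ such that every $v\notin E\cup F$ has the following properties.
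\begin{enumerate}[label=\upshape(\roman*)]
\item For all $j$ we have $v\notin I_{T_j}\cup N(T_j)$.
\item For every $f\in\cF$ there is a $j$ such that all but at most $5k$ vertices $a\in N(T_j\cup\{v\})$ are \emph{$f$-useful} for $v$, meaning that $a\in A\cap C_\ell$ for some $\ell\in f$ with $c(\ell)=\varphi(va)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each type we shall choose triples $T_j$ and sets $A_j\subseteq N(T_j)\cap(F\sm Z)$ with $|N(T_j)\sm A_j|=o(m)$. Given these, let $A=\bigcup_jA_j$. Let $E_0$ be the union over $j$ of $I_{T_j}$, of $N(T_j)\sm A_j$, and of the set of vertices with at least $k$ neighbours in $N(T_j)\sm A_j$. If $|U|=o(m)$, then at most $|U|$ vertices outside $U$ have $k$ neighbours in $U$; otherwise $2|U|$ vertices would span $k|U|$ edges, contrary to~\ref{P2}. Thus $|E_0|=o(m)$. Every vertex outside $E_0\cup A$ satisfies (i).

\smallskip\noindent\emph{Type} (C).
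By Lemma~\ref{lem:tied}, for each $j$ there is a vertex $y_j$ that is not $c(\ell)$-tied to $S_\ell$ for any $\ell\in f_j$. Every edge from $y_j$ to $F_j$ extends to a monochromatic path of length two to one of these skeletons, so $y_j$ has fewer than $3L$ neighbours in $F_j$. Let $T_j$ be a triple containing $\{y_i:i\ne j\}$, and let $A_j=N(T_j)\cap F_j$. Then $|N(T_j)\sm A_j|=o(m)$. Every neighbour of $v$ in $A_j$ is $f_j$-useful for $v$, so $E=E_0\sm F$ is as required.

\smallskip\noindent\emph{Type} (B).
By Lemma~\ref{lem:tied}, some vertex $x$ is not $i$-tied to $S_i$ for any $i$. In particular $x\notin Z$. Applying the lemma with $\{x\}$ in place of $S_i$, we find for each $i\in[3]$ a vertex $y_i$ that is neither $i$-tied to $\{x\}$ nor $j$-tied to $S_j$ for any $j\ne i$. None of $x,y_1,y_2,y_3$ lies in $F$.

Paths of length two show that each of $x$ and $y_i$ sends fewer than $2L$ edges of colours other than $i$ to $F_i$, and that they have fewer than $L$ common $i$-neighbours in $F_i$. In particular, they have fewer than $5L$ common neighbours in $F_i$. Choose triples $T_0\supseteq\{y_1,y_2,y_3\}$ and $T_i\supseteq\{x\}\cup\{y_j:j\in f_i\}$ for $i\in[3]$, and put
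\[
A_i=N(T_i)\cap F_i\cap\Gamma_i(\{x\}),\qquad
A_{0,i}=N(T_0)\cap F_i\cap\Gamma_i(\{y_i\}),\qquad
A_0=\bigcup_{i\in[3]}A_{0,i}.
\]
The preceding bounds give $|N(T_j)\sm A_j|=o(m)$ for $j=0,\dots,3$.

Call the following seven members of $\cB$ \emph{bad}:
\[
M_i(T_i)\cap M_i(T_j)\quad(i,j\in[3],\ i\ne j),\qquad M_1(T_1)\cap M_2(T_2)\cap M_3(T_3).
\]
We claim that each has fewer than $9L$ vertices outside $Z\cup E_0\cup A$. Note that a vertex of $M_i(T_j)\sm E_0$ has at least $k$ $i$-neighbours in $A_j$.

Suppose that $M_i(T_i)\cap M_i(T_j)$ contains $L$ vertices $v$ outside $Z\cup E_0\cup A$. Lemma~\ref{lem:hall} gives them $i$-neighbours $a_v\in A_i$ and $a_v'\in A_j$, all distinct. Since $i\in f_j$, the paths $xa_vva_v'$ extend by an edge of colour $i$ to $S_i$. So $x$ is $i$-tied to $S_i$, a contradiction.

Suppose that the last bad set contains $9L$ vertices outside $Z\cup E_0\cup A$. By~\eqref{eq:degree}, each has at least $9k$ neighbours in $A_0$. Hence, for some $i,j\in[3]$, there are $L$ of these vertices $v$ with at least $k$ $j$-neighbours in $A_{0,i}$. Lemma~\ref{lem:hall} gives paths $xa_vva_v'$ of colour $j$, disjoint apart from $x$, with $a_v\in A_j$ and $a_v'\in A_{0,i}$. If $j\ne i$ they extend to $S_j$, and if $j=i$ they extend to $y_i$. This contradicts the choice of $x$ or of $y_i$, and the claim follows.

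Every bad set $B$ therefore satisfies $|B|\le|B\cap Z|+O(m)$. As $Z$ is sparse, this gives $|B|=O(m)$ and then $|B\cap Z|=o(m)$. By the claim, $|B\sm A|=o(m)$. Let $E$ consist of the vertices outside $F$ that lie in $E_0$ or in a bad set. Then $|E|=o(m)$.

It remains to check (ii) for $v\notin E\cup F$ and $f=f_i$. If $v\notin M_i(T_i)$, then all but at most $3k$ neighbours of $v$ in $N(T_i)$ lie in $A_i$ and are joined to $v$ in a colour from $f_i$. These are $f_i$-useful. If $v\in M_i(T_i)$, then, as $v$ lies in no bad set, there is a $j\in f_i$ with $v\notin M_j(T_j)$, and also $v\notin M_i(T_j)$. So all but at most $5k$ neighbours of $v$ in $N(T_j)$ lie in $A_j$ and are joined to $v$ in the third colour. That colour belongs to $f_i\cap f_j$, so these neighbours are $f_i$-useful.
\end{proof}

\subsection{Labels and links}

Fix the triples $T_j$ and the sets $A$ and $E$ from Lemma~\ref{lem:bulk}. The other objects in its proof will not be used again. We give labels to vertices in three consecutive stages. A vertex may receive several labels, each at most once.
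\begin{enumerate}[label=\upshape(L\arabic*)]
\item\label{L1} Every vertex of $C_\ell$ receives $\ell$.
\item\label{L2} A vertex outside $E\cup F$ receives $\ell$ if it has at least $k$ $c(\ell)$-neighbours in $A\cap C_\ell$.
\item\label{L3} As long as possible, we give a new label $\ell$ to a vertex of $E$ that has at least $k$ $c(\ell)$-neighbours outside $Z$ which already have $\ell$.
\end{enumerate}
When a vertex receives $\ell$ in~\ref{L2} or~\ref{L3}, the neighbours named in the rule are its \emph{$\ell$-parents}. They lie outside $Z$ and received $\ell$ earlier.

For a set $f$ of labels, let $D(f)$ be the set of vertices with no label in $f$, and let $D=\bigcup_{f\in\cF}D(f)$. No vertex of $F$ lies in $D$, because the members of $\cF$ pairwise intersect. A vertex outside $E\cup F$ has at least $3k$ $f$-useful neighbours for each $f\in\cF$, by Lemma~\ref{lem:bulk} and~\eqref{eq:degree}, so it does not lie in $D$ either. Hence $D\subseteq E$ and $|D|=o(m)$. Since~\ref{L3} has stopped,
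\begin{equation}\label{eq:closed}
\begin{gathered}
\text{a vertex of $D$ without the label $\ell$ has fewer than $k$}\\
\text{$c(\ell)$-neighbours outside $Z$ with the label $\ell$.}
\end{gathered}
\end{equation}

Two vertices of $D$ form a \emph{link of colour $i$} if they have at least $k$ common $i$-neighbours outside $D\cup Z$. These neighbours are the \emph{connectors} of the link. In a forest of links, every link has one specified colour. The next lemma turns labels and links into disjoint trees.

\begin{lemma}\label{lem:realise}
Let $f$ be a set of labels of distinct colours that contains a member of $\cF$. Let $\cL$ be a forest of links, and let $w\notin D\cup Z$. Then we can choose distinct connectors, different from $w$, for the links of $\cL$, and partition the vertices outside $D(f)$, other than $w$ and these connectors, into sets $U_\ell$ $(\ell\in f)$ such that
\begin{enumerate}[label=\upshape(\roman*)]
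\item $U_\ell$ is connected in colour $c(\ell)$;
\item every vertex of $D\cap U_\ell$ has the label $\ell$;
\item $w$ has a $c(\ell)$-neighbour in $U_\ell$ for each of its labels $\ell\in f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $U_\ell=S_\ell$ for $\ell\in f$. We enlarge these sets in four steps.

\emph{Step 1.} For each $v\in E\cup\{w\}$ and each label $\ell\in f$ that $v$ received in~\ref{L2} or~\ref{L3}, form a demand with centre $v$ whose options are its $\ell$-parents other than $w$. Orient $\cL$ so that all out-degrees are at most one. For each link, form a demand centred at its tail whose options are its connectors other than $w$. Lemma~\ref{lem:hall} gives a sparse set $R_1$ of distinct representatives, all outside $Z$. This chooses the connectors. Add each chosen $\ell$-parent to $U_\ell$.

\emph{Step 2.} Suppose that $u$ was added to $U_\ell$ in Step 1 and received $\ell$ in~\ref{L2}. Then $u$ lies in no $T_j$, by Lemma~\ref{lem:bulk}(i), and its $\ell$-parents lie in the common neighbourhoods of the four quadruples $T_j\cup\{u\}$. As $R_1$ is sparse, at least $k/2$ of these parents lie outside $R_1\cup\{w\}$. They are the options of a new demand with centre $u$. Lemma~\ref{lem:hall} gives a sparse set $R_2$ of distinct representatives for the new demands, and again we add each chosen $\ell$-parent to $U_\ell$. These parents lie in $A\cap C_\ell$.

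The sets $U_\ell$ are disjoint, and all vertices of $U_\ell$ have the label $\ell$. Each vertex of $U_\ell\sm S_\ell$ has a $c(\ell)$-neighbour in $S_\ell$ or an $\ell$-parent in $U_\ell$. Induction on the time of labelling shows that $U_\ell$ is connected in colour $c(\ell)$. Moreover, every vertex of $E\cup F\cup\{w\}$ with a label $\ell\in f$ lies in $U_\ell$ or has a $c(\ell)$-neighbour there.

\emph{Step 3.} Give each $a\in A\sm(R_1\cup R_2\cup\{w\})$ one of the three colours, uniformly and independently. If $a$ gets colour $c(\ell)$, where $\ell\in f$ and $a\in C_\ell$, add it to $U_\ell$. This preserves disjointness and connectivity. Let $v\notin E\cup F$, and let $j$ be given by Lemma~\ref{lem:bulk}(ii) for a member of $\cF$ contained in $f$. Since $R_1\cup R_2$ is sparse, at least $|N(T_j\cup\{v\})|-6k$ useful neighbours of $v$ get random colours. If one of them gets the colour of its edge to $v$, then $v$ has a $c(\ell)$-neighbour in some $U_\ell$. By~\ref{P4}, the probability that this fails for some $v$ is at most
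\[
4\,(3/2)^{6k}\,n^{-1/20}=o(1).
\]
Fix an outcome in which it fails for no $v$.

\emph{Step 4.} Attach every remaining vertex outside $D(f)$, other than $w$ and the chosen connectors, as a leaf to some $U_\ell$. For a vertex of $E\cup F$ use one of its labels in $f$, and for any other vertex use Step 3. Property (ii) holds because $D\subseteq E$ is disjoint from $A$.
\end{proof}

When we apply Lemma~\ref{lem:realise} without naming $w$, we take any $w\notin D\cup Z$ and afterwards add it to some $U_\ell$ by (iii). Our last tool shows that an obstruction consists of only four vertices.

\begin{lemma}\label{lem:four}
Let $P_0,\dots,P_3$ be non-empty sets with union $D$. Suppose that, for every choice of $y_j\in P_j$, at most $15k$ vertices outside $D\cup Z$ are adjacent to all of $y_0,\dots,y_3$. Then every $P_j$ is a single vertex, and $D$ is a poor quadruple.
\end{lemma}

\begin{proof}
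We may assume that $P_0$ is largest. Fix $y_j\in P_j$ for $j\in[3]$. By~\ref{P5}, there is at most one $y\in P_0$ for which $\{y,y_1,y_2,y_3\}$ is a poor quadruple. For every other $y\in P_0$, this set is contained in a quadruple that is not poor; if the set has fewer than four elements, this again follows from~\ref{P5}. As $Z$ is sparse, such a $y$ has at least
\[
(\ln n)/100-15k-o(\ln n)\ge(\ln n)/200
\]
neighbours in $D$. If the conclusion fails, then at least $|P_0|/2\ge|D|/8$ vertices $y$ are of this kind. So $D$ spans $\Omega(|D|\ln n)$ edges, contrary to~\ref{P2}.
\end{proof}

\subsection{Colourings of type (C)}

\begin{proof}[Proof of Lemma~\ref{lem:main} for type {\upshape(C)}]
No vertex has both labels $(i,0)$ and $(i,1)$. Indeed, following parents from such a vertex gives paths of colour $i$ to $S_{(i,0)}$ and to $S_{(i,1)}$, each with at most $|E|+3$ vertices. Together with the two skeletons they form a thin set $S$, connected in colour $i$, with $F\subseteq S\cup\Gamma_i(S)$. Lemma~\ref{lem:typeA} would then give a good partition.

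A vertex outside $D$ thus has at most one label of each colour, and its labels meet all four members of $\cF$. Two labels of distinct colours meet only three members. Three labels $(i,a_i)$ with $a_1+a_2+a_3$ odd miss the member $\{(i,1-a_i):i\in[3]\}$. So the label set of every vertex outside $D$ belongs to $\cF$.

Each $D(f_j)$ is non-empty, as otherwise Lemma~\ref{lem:realise} with $f=f_j$ and $\cL=\varnothing$ gives a good partition. By~\eqref{eq:closed}, a vertex of $D(f_j)$ has fewer than $3k$ neighbours outside $Z$ with label set $f_j$. Hence Lemma~\ref{lem:four} applies with $P_j=D(f_j)$. It shows that $D(f_j)=\{y_j\}$ for each $j$ and that $D$ is a poor quadruple. Lemma~\ref{lem:realise} with $f=f_0$ now gives a partition into four monochromatic trees, one of which is $\{y_0\}$.

Suppose that $D$ has a common neighbour. Then it has one, $w$, in $W$, and $w\notin D\cup Z$. Let $f_j$ be the label set of $w$, and let $\ell\in f_j$ have colour $\varphi(wy_j)$. Apply Lemma~\ref{lem:realise} to $f_j$, the empty forest and $w$. Adding $w$ and $y_j$ to $U_\ell$ gives a good partition, a contradiction. So four trees suffice and $D$ has no common neighbour, as required.
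\end{proof}

\subsection{Colourings of type (B)}

\begin{proof}[Proof of Lemma~\ref{lem:main} for type {\upshape(B)}]
Here the labels are the colours, and $D$ is the set of vertices with at most one label. Initially let $X$ be the set of vertices with no label, and let $Y_i$ be the set of vertices whose only label is $i$. As long as some vertex of $X$ has a link of some colour $i$ to a vertex of $Y_i$, move it from $X$ to $Y_i$ and \emph{record} that link. Labels are not changed. From now on $X,Y_1,Y_2,Y_3$ denote the final sets. They partition $D$, we have $X\cup Y_i\subseteq D(f_i)$, and no link of colour $i$ joins $X$ to $Y_i$.

The recorded links of colour $i$ form a forest on $Y_i$ in which every component contains a vertex whose only label is $i$. Whenever we apply Lemma~\ref{lem:realise} to a set $f$, we include in $\cL$ the recorded links of all colours $i\in f$. By part (ii) of that lemma, we can add their connectors and the moved vertices of $Y_i$ to $U_i$, keeping it connected. Thus, apart from a named vertex $w$ and the connectors of any further links in $\cL$,
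\begin{equation}\label{eq:left}
\begin{gathered}
\text{$f=[3]$ gives three trees and leaves only $X$,}\\
\text{$f=f_i$ gives two trees and leaves only $X\cup Y_i$.}
\end{gathered}
\end{equation}
In either case we may add to $\cL$ any forest of links on the set that is left.

Since there is no good partition, it follows that $X\ne\varnothing$ and that, for each $i$, the links of colour $i$ do not form a connected graph on $X\cup Y_i$. Choose $x\in X$ and let $K_i$ be its component in that graph. Then $K_i\subseteq X$. The sets
\[
P_0=K_1\cap K_2\cap K_3,\qquad P_i=(X\cup Y_i)\sm K_i\quad(i\in[3])
\]
are non-empty and have union $D$.

Let $y_j\in P_j$ for $j=0,\dots,3$. A common neighbour of these vertices outside $D\cup Z$ has both labels of some $f_i$. For a fixed $i$ we have $y_0,y_i\in D(f_i)$, so by~\eqref{eq:closed} fewer than $4k$ such common neighbours send a colour other than $i$ to $y_0$ or $y_i$. Fewer than $k$ send colour $i$ to both, since $y_0\in K_i$ and $y_i\in P_i$ do not form a link of colour $i$. Hence Lemma~\ref{lem:four} applies. It shows that $P_j=\{y_j\}$ for all $j$, where $y_0=x$, and that $D$ is a poor quadruple. Using~\eqref{eq:left} with $f=f_1$ and a spanning tree of links of colour $1$ on $K_1$, we get a partition into four monochromatic trees, one of which is $\{y_1\}$.

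Next we determine $X$. If $X\ne\{y_0\}$, we may assume by symmetry that $y_1\in X$. Repeat the argument with $y_1$ in place of $x$. The new set $P_1$ is a single vertex and contains the old $K_1$, so $K_1=\{y_0\}$ and $X=\{y_0,y_1\}$. As $y_1$ lies in neither of the original sets $P_2,P_3$, we have $K_2=K_3=X$. We may therefore assume that
\begin{equation}\label{eq:X}
\begin{gathered}
X=\{y_0\},\quad\text{or}\\
X=K_2=K_3=\{y_0,y_1\}\text{ and $y_0y_1$ is a link of both colours $2$ and $3$.}
\end{gathered}
\end{equation}

Suppose that $D$ has a common neighbour. Then it has one, $w$, in $W$. Since $w\notin D\cup Z$, it has both labels of some $f_i$. We apply Lemma~\ref{lem:realise} with this $w$ and find a good partition in each of three cases. Recall that $X\cup Y_i=K_i\cup\{y_i\}$.

\smallskip\noindent\emph{Case 1: $\varphi(wy_i)=j\ne i$.}
Use $f=f_i$ and a spanning tree of links of colour $i$ on $K_i$. Add $w$ and $y_i$ to $U_j$. The third part is $K_i$ with the connectors of that spanning tree.

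\smallskip\noindent\emph{Case 2: $\varphi(wy_i)=i$ and $w$ has an $i$-neighbour in $K_i$.}
Use the same $f$ and the same links, but add $w$ and $y_i$ to the third part.

\smallskip\noindent\emph{Case 3: $w$ has no $i$-neighbour in $K_i$.}
Now the colour of every edge from $w$ to $K_i$ is a label of $w$. Use $f=[3]$, so that only $w$ and $X$ are left. If $X=\{y_0\}$, add $w$ and $y_0$ to $U_{\varphi(wy_0)}$. Otherwise the second alternative of~\eqref{eq:X} holds. If some edge from $w$ to $K_i$ has a colour $j\in\{2,3\}$, include the link $y_0y_1$ in $\cL$ with colour $j$, and add $w$, $y_0$, $y_1$ and the connector of this link to $U_j$. If not, all edges from $w$ to $K_i$ have colour $1$. Then $i\ne1$, so $K_i=X$, and we add $w$, $y_0$ and $y_1$ to $U_1$.

\smallskip
Each case contradicts the absence of a good partition. So four trees suffice and $D$ has no common neighbour. Together with Lemmas~\ref{lem:types} and~\ref{lem:typeA} and the proof for type (C), this establishes Lemma~\ref{lem:main}.
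\end{proof}

\begin{thebibliography}{99}

\bibitem{Ah} R.~Aharoni, \emph{Ryser's conjecture for tripartite 3-graphs}, Combinatorica \textbf{21} (2001), 1--4.

\bibitem{BD} D.~Bal and L.~DeBiasio, \emph{Partitioning random graphs into monochromatic components}, Electron. J. Combin. \textbf{24} (2017), no.~1, Paper 1.18.

\bibitem{BB} D.~Brada\v c and M.~Buci\'c, \emph{Covering random graphs with monochromatic trees}, Random Structures Algorithms \textbf{62} (2023); arXiv:2109.02569.

\bibitem{BKS} M.~Buci\'c, D.~Kor\'andi and B.~Sudakov, \emph{Covering graphs by monochromatic trees and Helly-type results for hypergraphs}, Combinatorica \textbf{41} (2021); arXiv:1902.05055.

\bibitem{DKMS} L.~DeBiasio, Y.~Kamel, G.~McCourt and H.~Sheats, \emph{Generalizations and strengthenings of Ryser's conjecture}, Electron. J. Combin. \textbf{28} (2021), no.~4, Paper 4.37.

\bibitem{EGP} P.~Erd\H os, A.~Gy\'arf\'as and L.~Pyber, \emph{Vertex coverings by monochromatic cycles and trees}, J. Combin. Theory Ser. B \textbf{51} (1991), 90--95.

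\bibitem{FFGT} S.~Fujita, M.~Furuya, A.~Gy\'arf\'as and \'A.~T\'oth, \emph{Partition of graphs and hypergraphs into monochromatic connected parts}, Electron. J. Combin. \textbf{19} (2012), no.~3, Paper 27.

\bibitem{HK} P.~E.~Haxell and Y.~Kohayakawa, \emph{Partitioning by monochromatic trees}, J. Combin. Theory Ser. B \textbf{68} (1996), 218--222.

\bibitem{JLR} S.~Janson, T.~\L uczak and A.~Ruci\'nski, \emph{Random graphs}, Wiley-Interscience, New York, 2000.

\bibitem{KMMS} Y.~Kohayakawa, W.~Mendon\c ca, G.~O.~Mota and B.~Sch\"ulke, \emph{Covering $3$-edge-coloured random graphs with monochromatic trees}, arXiv:2006.14469 (2020).

\bibitem{KMS} Y.~Kohayakawa, G.~O.~Mota and M.~Schacht, \emph{Monochromatic trees in random graphs}, Math. Proc. Cambridge Philos. Soc. \textbf{166} (2019), 191--208.

\end{thebibliography}

\end{document}
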